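\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dD}{\mathrm{d}_{\D}}
\newcommand{\dO}{\mathrm{d}_{\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Boundary rigidity and power maps]{A short proof of the strong form of the Ahlfors--Schwarz lemma at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the boundary Ahlfors--Schwarz lemma of Bracci, Kraus and Roth for arbitrary hyperbolic domains. It consists of one comparison with the pullback of the Poincar\'e metric under a power map $w\mapsto w^a$, where $a$ is slightly larger than $1$. The same comparison settles the interior case of equality. Comparison with explicit metrics also yields the sharpness of the error term, without an accessibility assumption, and the rigidity theorems for punctures and conical singularities. In the conical case no rate of convergence is needed.
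\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{BKR2}, Bracci, Kraus and Roth proved that a conformal pseudometric of curvature at most $-4$ on a hyperbolic domain must be the Poincar\'e metric if it approaches that metric fast enough along a single sequence tending to the boundary. Their theorem extends the boundary Schwarz lemma of Burns and Krantz \cite{BK}. They deduce it from the case of the unit disk \cite[Theorem 2.6]{BKR1}, which rests on a boundary Harnack inequality and a Hopf lemma for conformal pseudometrics \cite[Section 5]{BKR1}. Two further Harnack inequalities handle punctures and conical singularities in \cite{BKR2}. Each time, the curvature inequality is linearized and an auxiliary function has to be found for the resulting linear problem.

The purpose of this note is to show that one can do without these tools. For $a>0$ consider
\begin{equation}\label{eq:mua}
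\mu_a(w)\,|dw|:=\frac{a\,|w|^{a-1}}{1-|w|^{2a}}\,|dw|\,,\qquad 0<|w|<1\,.
\end{equation}
This metric has curvature $-4$, and $\mu_1$ is the Poincar\'e density of the unit disk. If a pseudometric of curvature at most $-4$ on the disk lies strictly below $\mu_1$ on a circle $|w|=r$, then it lies below $\mu_a$ there for some $a>1$. Ahlfors' original argument \cite{Ahlfors} carries this inequality out to the unit circle. The theorem, with its optimal error term, can then be read off from the Taylor expansion of $\mu_a/\mu_1$.

Section \ref{sec:results} contains the statements and their relation to earlier work. Section \ref{sec:prelims} fixes the notation and recalls Ahlfors' argument. The proofs are in Section \ref{sec:proofs}, and two questions follow in Section \ref{sec:questions}. We assume only the standard facts about conformal maps and universal coverings of plane domains. No result of \cite{BKR1} or \cite{BKR2} is used.

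\section{Results}\label{sec:results}

A domain $\Omega$ in the Riemann sphere $\hat\C$ is hyperbolic if it omits at least three points. We write $\lambda_\Omega(z)\,|dz|$ for its Poincar\'e metric, normalized to have curvature $-4$, and $\dO$ for the induced distance. The unit disk is $\D$, and $\D':=\D\setminus\{0\}$.

By Ahlfors' lemma \cite{Ahlfors}, every conformal pseudometric $\lambda(z)\,|dz|$ on $\Omega$ with curvature $\le -4$ satisfies
\begin{equation}\label{eq:ahlfors}
\lambda\le\lambda_\Omega\,.
\end{equation}
Heins \cite{Heins} showed that equality at one point forces equality everywhere; other proofs are in \cite{Chen,KRnotes,Minda,Royden}. The following statement contains both Heins' theorem and its boundary version \cite[Theorem 2.1]{BKR2}.

\begin{theorem}[The strong Ahlfors--Schwarz lemma, inside and at the boundary]\label{thm:main}
Let $\lambda(z)\,|dz|$ be a conformal pseudometric with curvature $\le-4$ on a hyperbolic domain $\Omega\subseteq\hat\C$, and let $q\in\Omega$. If $\lambda\not\equiv\lambda_\Omega$, then there is a constant $c>0$ such that
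\begin{equation}\label{eq:gap}
\frac{\lambda(z)}{\lambda_\Omega(z)}\le 1-c\,e^{-4\dO(z,q)}\quad\text{for all } z\in\Omega\,.
\end{equation}
In particular, $\lambda\equiv\lambda_\Omega$ as soon as
\[
\frac{\lambda(z_n)}{\lambda_\Omega(z_n)}=1+o\big(e^{-4\dO(z_n,q)}\big)\qquad(n\to\infty)
\]
for some sequence $\{z_n\}$ in $\Omega$.
\end{theorem}

\begin{remark}[Holomorphic maps]
If $\lambda$ is the pullback of a Poincar\'e metric under a holomorphic map, Theorem \ref{thm:main} also follows from the sharpened Schwarz--Pick inequality of Golusin \cite[p.~335]{Golusin} and of Beardon and Minda \cite[Corollary 11.3]{BM}; see \cite[Section 4.2]{BKR2}. That argument needs the holomorphic map, so it does not cover variable curvature.
\end{remark}

\begin{remark}[Origin of the ingredients]
Carrying a strict inequality across an annulus is the scheme of Hopf's boundary point lemma \cite{Hopf}, and it also underlies \cite{BKR1}. The metrics \eqref{eq:mua} are classical (see \cite[Section 2]{KRnotes}), and for $a\to1$ they serve as counterexamples in \cite[Section 4]{BKR1}. For integer $a$, comparison with $\mu_a$ occurs in Nehari's form of the Schwarz lemma \cite{Nehari}, and we treat the unit circle as Roth does in his proof of that lemma \cite[Section 2]{Roth}. Our observation is that a real exponent close to $1$ requires no zero of $\lambda$ and still produces the optimal boundary rate. Kraus and Roth \cite[Notes to Section 3]{KRnotes} mention a direct proof of the interior case by Chen \cite{Chen}. We have not been able to consult it, and we claim no novelty for our argument as a proof of the interior case.
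\end{remark}

The error term in Theorem \ref{thm:main} cannot be improved in general. As in \cite{BKR2}, a component $K$ of $\hat\C\setminus\Omega$ is \emph{nondegenerate} if it has more than one point, and \emph{isolated} if it is disjoint from the closure of $\hat\C\setminus(\Omega\cup K)$. The next result is \cite[Theorem 2.2]{BKR2}, where $p$ is in addition assumed to be accessible.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\Omega$ be a hyperbolic domain, $K$ an isolated nondegenerate component of $\hat\C\setminus\Omega$, and $p\in K\cap\partial\Omega$. Then there are an injective holomorphic map $f:\Omega\to\D$ and a sequence $z_n\to p$ in $\Omega$ such that, for every $q\in\Omega$, the numbers
\[
E_n(q):=\left(\frac{\lambda_\D(f(z_n))\,|f'(z_n)|}{\lambda_\Omega(z_n)}-1\right)e^{4\dO(z_n,q)}
\]
converge to a finite negative limit.
\end{theorem}

At a puncture the exponent $4$ may be replaced by $2$. This is \cite[Theorem 2.3]{BKR2}.

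\begin{theorem}[Punctures]\label{thm:cusp}
Let $\Omega$, $\lambda$ and $q$ be as in Theorem \ref{thm:main}, and let $p$ be an isolated boundary point of $\Omega$. Then $\lambda\equiv\lambda_\Omega$ as soon as
\[
\frac{\lambda(z_n)}{\lambda_\Omega(z_n)}=1+o\big(e^{-2\dO(z_n,q)}\big)\qquad(n\to\infty)
\]
for some sequence $z_n\to p$ in $\Omega$.
\end{theorem}

Finally, the model for a conical singularity of order $\alpha<1$ is $\lambda_\alpha:=\mu_{1-\alpha}$.

\begin{theorem}[Conical singularities]\label{thm:cone}
Let $\alpha<1$, and let $\lambda(z)\,|dz|$ be a conformal pseudometric on $\D'$ with curvature $\le-4$ such that $|z|^\alpha\lambda(z)$ is bounded near $0$. Then either $\lambda\equiv\lambda_\alpha$ or
\[
\limsup_{z\to0}\frac{\lambda(z)}{\lambda_\alpha(z)}<1\,.
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 2.5]{BKR2} the conclusion $\lambda\equiv\lambda_\alpha$ is drawn from the hypothesis $\lambda(z_n)/\lambda_\alpha(z_n)=1+o(|z_n|^{2(1-\alpha)})$ along a sequence $z_n\to0$. By Theorem \ref{thm:cone}, $1+o(1)$ is enough. For a related statement about pseudometrics with prescribed zeros of integer order, see \cite[Theorem 2.2]{KRmax}.
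\end{remark}

\section{Preliminaries}\label{sec:prelims}

We use the definitions of \cite{BKR2}; see \cite{BM,KRnotes} for background. Theorems \ref{thm:main}--\ref{thm:cusp} are invariant under M\"obius transformations, so we may assume $\Omega\subseteq\C$.

A conformal pseudometric $\lambda(z)\,|dz|$ is given by a continuous function $\lambda\ge0$ which is $C^2$ on $\{\lambda>0\}$. It is a conformal metric if $\lambda$ has no zeros. It has curvature $\le-4$ if
\[
\Delta\log\lambda\ge4\lambda^2\quad\text{on }\{\lambda>0\}\,,
\]
and curvature $-4$ if equality holds. Both conditions are inherited by the pullback $f^*\lambda:=(\lambda\circ f)\,|f'|$ under a holomorphic map $f$.

We have $\lambda_\D(w)=1/(1-|w|^2)$ and $e^{2\dD(w,0)}=(1+|w|)/(1-|w|)$. If $\varphi:\D\to\Omega$ is a universal covering, then $\varphi^*\lambda_\Omega=\lambda_\D$ by definition, and lifting paths shows that
\begin{equation}\label{eq:lift}
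\dO(z,\varphi(0))=\min\{\dD(w,0):\varphi(w)=z\}\,.
\end{equation}
By the triangle inequality, a change of the base point $q$ alters $\dO(\cdot,q)$ by a bounded function. It therefore suffices to prove Theorems \ref{thm:main} and \ref{thm:cusp} for one point $q$ of our choice.

Our tool is the following classical argument.

\begin{lemma}[Ahlfors \cite{Ahlfors}]\label{lem:comp}
On a bounded open set $V\subseteq\C$, let $\lambda(z)\,|dz|$ be a conformal pseudometric with curvature $\le-4$ and $\nu(z)\,|dz|$ a conformal metric with curvature $-4$. If $\limsup_{z\to\zeta}\lambda(z)/\nu(z)\le1$ for every $\zeta\in\partial V$, then $\lambda\le\nu$ on $V$.
\end{lemma}

\begin{proof}
Otherwise $\lambda/\nu$ attains a maximum larger than $1$ in $V$. At the maximum point $\lambda>\nu>0$, and so
$0\ge\Delta\log(\lambda/\nu)\ge4(\lambda^2-\nu^2)>0$, which is absurd.
\end{proof}

To obtain \eqref{eq:ahlfors}, fix $R\in(0,1)$, apply the lemma on $\{|w|<R\}$ to $\varphi^*\lambda$ and
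\[
\rho_R(w):=\frac{R}{R^2-|w|^2}\,,
\]
and let $R\to1$. A special case of \eqref{eq:ahlfors} is domain monotonicity: $\lambda_{G}\le\lambda_\Omega$ on $\Omega$ for every hyperbolic domain $G\supseteq\Omega$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Locally on $\D'$, the density $\mu_a$ of \eqref{eq:mua} is the pullback of $\lambda_\D$ under a branch of $w^a$, so it has curvature $-4$. With $|w|=e^{-t}$ we have
\begin{equation}\label{eq:taylor}
\frac{\mu_a(w)}{\lambda_\D(w)}=\frac{a\sinh t}{\sinh at}=1-\frac{a^2-1}{6}\,t^2+O(t^4)\qquad(t\to0)\,.
\end{equation}
If $a>1$, this quotient is less than $1$ for all $t>0$.

Suppose $\lambda\not\equiv\lambda_\Omega$. By \eqref{eq:ahlfors} we can choose $q$ with $\lambda(q)<\lambda_\Omega(q)$. Let $\varphi:\D\to\Omega$ be a universal covering with $\varphi(0)=q$, and put $\mu:=\varphi^*\lambda$. Then $\mu\le\lambda_\D$ on $\D$, and by continuity $\mu<\lambda_\D$ on a disk $|w|\le r$ with $0<r<1$.

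Since $\mu_a(r)\to\lambda_\D(r)$ as $a\to1$, we can fix $a>1$ such that $\mu\le\mu_a$ on $|w|=r$. As $|w|\to1$, we have $\mu/\mu_a\le\lambda_\D/\mu_a\to1$. Hence Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:key}
\mu\le\mu_a<\lambda_\D\quad\text{on } r<|w|<1\,.
\end{equation}
The continuous function
\[
F(w):=\left(1-\frac{\mu(w)}{\lambda_\D(w)}\right)e^{4\dD(w,0)}
\]
is therefore positive on all of $\D$. Because $e^{2\dD(w,0)}=\coth(t/2)\ge2/t$, it follows from \eqref{eq:taylor} and \eqref{eq:key} that
\[
\liminf_{|w|\to1}F(w)\ge\tfrac23\,(a^2-1)>0\,.
\]
So $F\ge c$ on $\D$ for some $c>0$. Given $z\in\Omega$, let $w$ attain the minimum in \eqref{eq:lift}. Then $F(w)\ge c$ is exactly \eqref{eq:gap}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Take any sequence $z_n\to p$ in $\Omega$. The domain $G:=\hat\C\setminus K$ is simply connected and hyperbolic. After passing to a subsequence, the images of the $z_n$ under a Riemann map $G\to\D$ converge to a point of $\partial\D$. Map $\D$ conformally onto the strip $S:=\{x+iy:0<y<\pi\}$ so that this point corresponds to $0$. The numbers $E_n(q)$ are conformally invariant, so we may assume
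\[
\Omega\subseteq G=S\,,\qquad z_n=x_n+iy_n\to0\,.
\]
As $K$ is isolated, $G\setminus\Omega$ is compact. Hence $\Omega$ contains a strip $S_b:=\{0<y<\pi/b\}$ with $b\ge1$, and domain monotonicity gives
\begin{equation}\label{eq:strips}
\lambda_\Omega\ge\frac1{2\sin y}\ge\frac1{2y}\ \text{ on }\Omega\,,\qquad
\lambda_\Omega\le\frac{b}{2\sin by}\ \text{ on }S_b\,.
\end{equation}

Let $f(z):=(z-i)/(z+i)$. Then $f$ maps $\Omega$ injectively into $\D$, and $f^*\lambda_\D=1/(2y)$. Thus
\[
\frac{\sin by}{by}\le\frac{f^*\lambda_\D}{\lambda_\Omega}\le\frac{\sin y}{y}\quad\text{on }S_b\,,
\]
so for large $n$ the first factor of $E_n(q)$ lies between two fixed negative multiples of $y_n^2$. For the second factor we have
\[
\dO(z_n,q)=\tfrac12\log(1/y_n)+O(1)\,.
\]
Indeed, the lower bound follows by integrating $\lambda_\Omega\ge1/(2y)$ along any path from $q$ to $z_n$. For the upper bound, the vertical segment from $z_n$ to $x_n+i\pi/(2b)$ has length at most $\frac12\log\cot(by_n/2)$ by \eqref{eq:strips}, and its upper endpoint converges in $\Omega$.

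Hence, for large $n$, the functions $q\mapsto\log(-E_n(q))$ are defined and pointwise bounded. They are $4$-Lipschitz with respect to $\dO$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a finite limit at every $q\in\Omega$. \qed

\subsection{Proof of Theorem \ref{thm:cusp}}

In this subsection and the next we write
\[
t:=\log\frac1{|z|}\,,\qquad U:=\{0<|z|<1/e\}\,,
\]
so that $\lambda_{\D'}(z)=1/(2|z|t)$ and $U=\{t>1\}$. The following lemma moves the problem to $\D'$. A similar computation appears in \cite[Lemma 2.8]{KRsub}.

\begin{lemma}\label{lem:move}
On $\D'$, let $\lambda(z)\,|dz|$ be a conformal pseudometric with curvature $\le-4$ and $\nu(z)\,|dz|$ a conformal metric with curvature $-4$. If $s:=\lambda/\nu\le1$, then $s\lambda_{\D'}$ has curvature $\le-4$.
\end{lemma}

\begin{proof}
By \eqref{eq:ahlfors}, $\nu\le\lambda_{\D'}$. So on $\{s>0\}$ we have
\[
\Delta\log s\ge4\nu^2(s^2-1)\ge4\lambda_{\D'}^2(s^2-1)\,.
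\]
Now add $\Delta\log\lambda_{\D'}=4\lambda_{\D'}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
We may assume $p=0$, $\D'\subseteq\Omega\subseteq\C$ and $q=1/e$. For $\eps\ge0$, the pullback of $\lambda_{\D'}$ under $z\mapsto e^{-\eps}z$ is
\[
\sigma_\eps(z):=\frac1{2|z|(t+\eps)}\,,\qquad z\in\D'\,.
\]
Suppose $\lambda\not\equiv\lambda_\Omega$. By Theorem \ref{thm:main}, $s:=\lambda/\lambda_\Omega<1$ everywhere. So there is $\eps\in(0,1)$ with $s\lambda_{\D'}\le\sigma_\eps$ on the circle $t=1$. As $z\to0$, we have $s\lambda_{\D'}/\sigma_\eps\le(t+\eps)/t\to1$. Lemmas \ref{lem:move} and \ref{lem:comp} give $s\lambda_{\D'}\le\sigma_\eps$ on $U$, that is,
\begin{equation}\label{eq:cusp}
1-\frac{\lambda(z)}{\lambda_\Omega(z)}\ge\frac{\eps}{t+\eps}\,,\qquad z\in U\,.
\end{equation}

To express this in terms of $\dO$, choose $C\ge1$ with $\sigma_C\le\lambda_\Omega$ on the circle $t=1$. Then $\sigma_C\le\lambda_\Omega$ on all of $U$. This estimate is standard (cf.\ \cite[Section 4]{KRnotes}), and it too follows from Lemma \ref{lem:comp}. Indeed, let $\varphi:\D\to\Omega$ be a universal covering, $R\in(0,1)$, and $V:=\{|w|<R\}\cap\varphi^{-1}(U)$. The function $\varphi^*\sigma_C$ is continuous on $\overline V$. At a point $\zeta\in\partial V$, either $|\zeta|=R$ and $\rho_R$ tends to $\infty$, or $|\varphi(\zeta)|=1/e$ and $\varphi^*\sigma_C\le\lambda_\D\le\rho_R$. Hence $\varphi^*\sigma_C\le\rho_R$ on $V$, and we let $R\to1$.

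A path in $\Omega$ from $q$ to $z\in U$ stays in $U$ after its last visit to the circle $t=1$. Its hyperbolic length is therefore at least $\frac12\int_1^t d\tau/(\tau+C)$. Together with \eqref{eq:cusp} this yields
\[
\left(1-\frac{\lambda(z)}{\lambda_\Omega(z)}\right)e^{2\dO(z,q)}\ge\frac{\eps}{t+\eps}\cdot\frac{t+C}{1+C}\ge\frac{\eps}{1+C}\,,\qquad z\in U\,.
\]
So there is no sequence as in the theorem.
\end{proof}

\begin{remark}[Liouville's equation]
For $\Omega=\D'$, inequality \eqref{eq:cusp} shows that $\lambda\equiv\lambda_{\D'}$ whenever
\[
\log\lambda(z_n)=\log\lambda_{\D'}(z_n)+o\left(\frac1{\log(1/|z_n|)}\right)
\]
along a sequence $z_n\to0$. This is the rigidity result \cite[Theorem 2.4(b)]{BKR2}. Part (a) of that theorem is a regularity statement, which we do not treat. The metrics $\sigma_\eps$ give equality in \eqref{eq:cusp}, and $e^{2\mathrm{d}_{\D'}(z,1/e)}=t$ for $0<z<1/e$. Hence $o$ cannot be replaced by $O$, either here or in Theorem \ref{thm:cusp}.
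\end{remark}

\subsection{Proof of Theorem \ref{thm:cone}}

Put $a:=1-\alpha$. For $0<b\le a$ and $\eps\ge0$, the density
\[
\mu_{b,\eps}(z):=\frac{b}{2|z|\sinh(bt+\eps)}\,,\qquad z\in\D'\,,
\]
is locally the pullback of $\lambda_\D$ under $e^{-\eps}z^b$, so it has curvature $-4$. We have $\mu_{a,0}=\lambda_\alpha$. If $b<a$, the hypothesis on $\lambda$ gives
\begin{equation}\label{eq:origin}
\lambda(z)/\mu_{b,\eps}(z)=O(|z|^{a-b})\to0\qquad(z\to0)\,.
\end{equation}
As $|z|\to1$, we have $\lambda/\mu_{b,0}\le\lambda_{\D'}/\mu_{b,0}=\sinh(bt)/(bt)\to1$. Lemma \ref{lem:comp} shows that $\lambda\le\mu_{b,0}$ on $\D'$, and letting $b\to a$ we get $\lambda\le\lambda_\alpha$.

Suppose $\lambda\not\equiv\lambda_\alpha$. By Lemma \ref{lem:move}, Theorem \ref{thm:main} applies to $(\lambda/\lambda_\alpha)\lambda_{\D'}$ on $\D'$, so $\lambda<\lambda_\alpha$ everywhere. Fix $\eps>0$ such that $\lambda<\mu_{a,\eps}$ on the circle $t=1$. For all $b<a$ close to $a$ we still have $\lambda<\mu_{b,\eps}$ on this circle. Hence $\lambda\le\mu_{b,\eps}$ on $U$, by \eqref{eq:origin} and Lemma \ref{lem:comp}. Letting $b\to a$ gives
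\[
\frac{\lambda(z)}{\lambda_\alpha(z)}\le\frac{\sinh at}{\sinh(at+\eps)}\le e^{-\eps}\,,\qquad z\in U\,,
\]
which proves the theorem. \qed

\section{Some questions}\label{sec:questions}

\subsection{}
Theorems \ref{thm:sharp} and \ref{thm:cusp} together cover every boundary point that lies in an isolated component of $\hat\C\setminus\Omega$. The following part of the question raised in \cite[Section 5.1]{BKR2} is not addressed here.

\begin{problem}
What is the optimal error term at a boundary point whose component in $\hat\C\setminus\Omega$ is not isolated?
\end{problem}

\subsection{}
The Harnack inequality of \cite{BKR1} also applies when $\lambda_\D$ is replaced by a pseudometric of variable, negatively pinched curvature; see \cite[Theorem 3.2]{BKR1}. Our proof relies on explicit solutions of the constant curvature equation and does not give that result.

\begin{problem}
Can \cite[Theorem 3.2]{BKR1} be proved by a similar comparison, with a suitable substitute for the metrics $\mu_a$?
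\end{problem}

\end{document}
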